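\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\msbar}{$\overline{\rm MS}$}
\newcommand{\D}{\mathcal D}
\newcommand{\topic}[1]{\par\vspace{1ex}\noindent\textbf{#1}\vspace{0.5ex}\\}
\newcommand{\result}[2]{\par\vspace{1ex}\noindent\textbf{#1.}\ {\itshape #2}\par\vspace{1ex}}

\begin{document}

\title{Stability of Global QCD Analysis\\ without a Parametrization or a Positive Gluon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability of the predicted W cross section under kinematic cuts has so far
been judged by comparing particular fits. It is proved here for the exact
solutions of the massless NLO and NNLO evolution equations, with arbitrary input
distributions of either sign. Two fits that agree on the flavor-separated
structure functions retained by the cuts must agree, to proportional accuracy,
on W production in a rapidity range fixed by the cut on $x$. This range cannot
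be enlarged. The amplification of errors in the singlet structure function is
bounded in closed form at each order of the expanded solution, and the bound is
optimal at leading order. The gluon distribution is shown to be stable only
above a critical scale, at which $\alpha_s$ has fallen to about half its value
at the cut on $Q$.
\end{abstract}

\subsection*{Introduction}

W production can serve as a standard candle only if its predicted rate is
insensitive to the choices made in fitting parton distribution functions (PDFs).
The MRST group found that the NLO prediction for the LHC moved by 20\% when the
kinematic cuts on the fitted data were raised \cite{MRST}. Tung \cite{Tung}
reported that the CTEQ prediction hardly moved. He also found that its
uncertainty widened if the input gluon could be negative, and argued that such
fits are unphysical.

Both findings describe a few fits with chosen functional forms, and they leave
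several questions open. Does stability follow from the data and QCD evolution,
or from the fitting function? Does it need a positive gluon? How strongly can
the worst possible input amplify an experimental error? Which cuts destroy it?

We answer these questions analytically, within massless, leading-twist,
fixed-order QCD. Results 1 and 2 establish stability for all inputs at once.
Result 3 bounds the amplification of errors. Result 4 locates the points at which
stability fails. No new fit is performed.

\subsection*{Status of the Stability Problem}

\topic{Numerical studies}
In the full CTEQ study \cite{HPST}, strong cuts shifted $\sigma_W$ by 1.6\% with
a positive gluon, and by 4\% without that constraint. Present analyses use far
more data and more flexible inputs, including neural networks and Gaussian
processes \cite{Fits,GP}. Their uncertainties still refer to a chosen family of
functions or a prior. The dependence on that choice is one of the stated reasons
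for an enlarged $\chi^2$ tolerance.

\topic{Positivity}
Candido \emph{et al.}\ have argued that \msbar\ distributions are non-negative
at high enough scales, whereas Collins, Rogers and Sato have shown that
renormalization can make them negative \cite{Pos}. A stability argument that
avoids this issue is therefore preferable.

\topic{Eliminating the gluon}
The closest earlier work replaces the PDFs by observables, such as $F_2$ and its
slope in $Q$ \cite{Phys}. Block, Durand and McKay solved for the gluon exactly
at leading order \cite{BDM}. Lappi \emph{et al.}\ constructed a physical basis
at NLO, and pointed out that collider cross sections can be expressed in it
\cite{Lappi}; see also \cite{BDH}. The inversion of \cite{Lappi} is a series in
$\alpha_s$, and each order requires more derivatives of the data. H\"anninen has
formulated global analysis as an inverse problem without fit parameters
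\cite{Han}.

We know of no earlier bound on the error of a collider prediction that holds for
all inputs. To obtain one we need an inversion that is exact beyond leading
order, since a truncation error would be proportional to the uncontrolled gluon.
It must also reach the W cross section without differentiating the data.

\subsection*{The Framework}

Let $a=\alpha_s/2\pi$ obey $da/d\ln Q^2=-a^2b(a)$, where $b$ is a polynomial,
positive in the range used, with $b(0)=b_0=(33-2n_f)/6$. We use the variables
\[
Y=\ln(1/x),\qquad s=\ln(a_0/a),
\]
where $a_0$ is the coupling at the input scale $Q_0$. A prime denotes $d/ds$, so
$a'=-a$. The scales $\mu$ and $M_W$ correspond to $s_\mu$ and $s_W$. With
$h(N)=\int_0^1x^{N-1}h(x)\,dx$, the singlet distributions $f=(\Sigma,g)^T$ and
the singlet structure function $F=F_2^S/x$ satisfy
\begin{equation}
f'=\Gamma f,\qquad \Gamma=P(a)/b(a),\qquad F=Cf,\qquad C=(C_q,C_g).
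\label{eq:dglap}
\end{equation}
Here $P=P^{(0)}+aP^{(1)}+\cdots$ and $C=(1,0)+O(a)$ are polynomials in $a$, and
\begin{equation}
P^{(0)}_{qg}(N)=n_f\,\frac{N^2+N+2}{N(N+1)(N+2)} .
\label{eq:pqg}
\end{equation}
Each of the $2n_f-1$ non-singlet combinations obeys a scalar version of
(\ref{eq:dglap}), with $C_{ns}=1+O(a)$. Where all flavors are meant, $f$ and $F$
include these components. The coupling and $n_f$ are held fixed. The inputs are
arbitrary real functions, integrable on $[x,1]$ for each $x>0$. No sum rule is
needed.

\topic{Kernels and their orders}
Fix $c>1$. We say that a kernel $T(N)$ has \emph{order} $m$ if it is analytic on
the sector $|\arg(N-c)|\le2\pi/3$, and is $O(|N|^{m+\epsilon})$ there for every
$\epsilon>0$. Powers of $\ln N$ thus have order zero, and orders add under
multiplication. We use the Sobolev norms
\[
\|h\|_p^2=\int\frac{d\nu}{2\pi}\,|c+i\nu|^{2p}\,|h(c+i\nu)|^2,\qquad
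\|h\|_0^2=\int dY\,|x^ch|^2 .
\]
Multiplication by a smooth cutoff in $Y$ is bounded in each of them. A kernel of
order $m$ has three standard properties.
\begin{itemize}
\item[(i)] $\|T\otimes h\|_{p'}\le{\rm const}\,\|h\|_p$ whenever $p'<p-m$.
\item[(ii)] $T\otimes h$ at $Y$ depends only on $h$ at $Y'\le Y$. This follows
from analyticity for ${\rm Re}\,N\ge c$. In particular, no condition on the
input as $x\to0$ is required.
\item[(iii)] $T(z)$ is smooth for $0<z<1$. To see this, bend the inversion
contour onto the edges of the sector, where $z^{-N}$ decays exponentially.
\end{itemize}
The zeros of (\ref{eq:pqg}) lie outside the sector, so $1/P^{(0)}_{qg}$ has order 1.

About the higher-order terms we use only the following facts:
\begin{equation}
\begin{gathered}
P_{qq},\,P_{ns}=-A_q(a)\ln N+O(1),\qquad P_{gg}=-A_g(a)\ln N+O(1),\\
A_g>A_q>0,\qquad C_q,\,C_{ns}\ \text{have order }0,\qquad
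P_{qg},\,P_{gq},\,C_g\ \text{have order }{-1}.
\end{gathered}
\label{eq:largeN}
\end{equation}
These are the known large-$N$ properties of the \msbar\ kernels through NNLO
\cite{Kernels}, with $A_{q,g}$ the cusp anomalous dimensions. The kernels are
built from harmonic sums, whose poles lie at integers $N\le1$ and whose
asymptotic expansions hold throughout the sector. Our derivations apply at any
higher order at which (\ref{eq:largeN}) holds.

\topic{Smoothing by evolution}
Let $U(s_2,s_1)$ be the exact evolution operator. For $s_2\ge s_1$ define
\[
\eta_i(s_2,s_1)=\int_{s_1}^{s_2}\frac{A_i(a)}{b(a)}\,ds,\qquad
E_i=\exp\int_{s_1}^{s_2}\Gamma_{ii}\,ds .
\]
By (\ref{eq:largeN}), $|E_i|$ lies between two positive multiples of
$|N|^{-\eta_i}$. The entries of $U$ have the orders
\begin{equation}
U_{qq},U_{ns}:\ -\eta_q\,;\qquad U_{qg},U_{gq}:\ -1-\eta_q\,;\qquad
U_{gg}-E_g:\ -2-\eta_q\,.
\label{eq:U}
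\end{equation}
To prove this, expand $U$ in the off-diagonal part of $\Gamma$. Since $A_g>A_q$,
the term with $j$ insertions is bounded by
${\rm const}\,|N|^{-\eta_q}({\rm const}\,|N|^{-1+\epsilon})^j/j!$. Odd $j$
contribute to the off-diagonal entries and even $j$ to the diagonal ones, which
gives (\ref{eq:U}).

Backward evolution also has finite order, by Gronwall's inequality and
$|\Gamma|\le{\rm const}\,\ln(2+|N|)$. All these bounds are uniform over bounded
ranges of $s$.

\subsection*{Stability of the W Cross Section}

Let $\D$ be the region of the $(Y,s)$ plane in which structure function data
survive the cuts. We take it to be open, bounded, and above $Q_0$. We say that
$\D$ \emph{reaches} $x_c$ if, for every $0\le Y\le Y_c=\ln(1/x_c)$, it contains
a point $(Y,s)$ with $s<s_W$.\footnote{Thus $\D$ extends slightly into $Y<0$,
where all distributions vanish.} The range of $Q$ may be narrow, and may move
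with $x$, as it does for the combined HERA and fixed-target data. Put
\[
\|F\|_\D^2=\sum_{\rm flavors}\int_\D dY\,ds\;|x^cF|^2 .
\]

Let $\tau=M_W^2/S$, where $\sqrt S$ is the collider energy, and take the
factorization scale to be $M_W$. We consider two forms of the cross section
$\sigma_W$.
\begin{itemize}
\item[(A)] The zero-width cross section, with NLO hard scattering, weighted by a
smooth acceptance supported in
\begin{equation}
|y|<y_c=\ln(\sqrt\tau/x_c).
\label{eq:yc}
\end{equation}
If $x_c<\tau$, this includes the total cross section.
\item[(B)] The finite-width cross section, with hard scattering at any fixed
order. It is weighted by a smooth acceptance in $y$ and the lepton-pair mass $M$,
with compact support in $Me^{-|y|}/\sqrt S>x_c$.
\end{itemize}

\result{Result 1}{If $\D$ reaches $x_c$, then any two solutions $f,\tilde f$ of
the evolution equations satisfy, in both cases,
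\begin{equation}
|\sigma_W-\tilde\sigma_W|\le K\,\|F-\tilde F\|_\D\,
\big(\|F\|_\D+\|\tilde F\|_\D\big).
\label{eq:main}
\end{equation}
The constant $K$ depends on $\D$, $c$, the observable and the perturbative
kernels. It does not depend on the input distributions.}

The gluon does not appear on the right-hand side. The two solutions may come
from fits with different cuts, in which case $\D$ is the region they share. They
may also include Drell--Yan, jet or any other data. The derivation has three
steps.

\topic{An exact inversion}
Differentiating $F=Cf$ gives $bF'=Bf$, where $B=(B_q,B_g)=bC'+CP$. By
(\ref{eq:largeN}), $B_q$ has order 0 and $B_g$ has order $-1$. Cramer's rule gives
\begin{equation}
\Omega f=uF+vF',\qquad \Omega=C_qB_g-C_gB_q,\qquad
u=\binom{B_g}{-B_q},\quad v=b\binom{-C_g}{C_q}.
\label{eq:cramer}
\end{equation}
Dividing by $\Omega$ would introduce spurious poles beyond leading
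order.\footnote{At NLO, $C_q\simeq aC_F\ln^2N$ and
$P^{(1)}_{qg}\simeq-n_f(C_A-C_F)\ln^2N/N$ for large real $N$. Hence
$\Omega\simeq C_q^2P_{qg}<0$ there, while $\Omega(2)>0$ for small $a$. The zero
$N_0$ in between puts a term growing at least as $z^{-N_0}$ into the kernel of
$1/\Omega$.}
We use instead the fact that $\Omega$ is a polynomial in $a$, of degree 3 at NLO
and 6 at NNLO, whose constant term is $P^{(0)}_{qg}$.

Let $I$ be any open interval in $s$ below $s_\mu$. The functions $e^{-js}$ are
linearly independent on $I$. There is therefore a smooth $\phi$, with compact
support in $I$, such that
\[
\int\phi\,ds=1,\qquad \int\phi\,e^{-js}\,ds=0\quad(1\le j\le\deg\Omega).
\]
Then $\int\phi\,\Omega\,ds=P^{(0)}_{qg}$ exactly, for every $N$.\footnote{In the
language of linear control theory, $\Omega$ is the observability determinant.
Canceling powers of a parameter by a weighted average is the idea of Richardson
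extrapolation.}

Now apply $\phi(s)U(s_\mu,s)$ to (\ref{eq:cramer}) and integrate over $s$. Since
$\Omega$ is a scalar and $U(s_\mu,s)f(s)=f(s_\mu)$, the left side becomes
$P^{(0)}_{qg}f(s_\mu)$. On the right we integrate by parts, using
$\partial_sU(s_\mu,s)=-U(s_\mu,s)\Gamma(s)$. The result is
\begin{equation}
f(s_\mu)=\int_I ds\,R(s)\otimes F(s),\qquad
R=\frac{U(s_\mu,s)}{P^{(0)}_{qg}}\,\big[\phi u-(\phi v)'+\phi\,\Gamma v\big].
\label{eq:inv}
\end{equation}
Nothing has been expanded in $\alpha_s$.

The vector in brackets has a quark component of order $-1$ and a gluon component
of order 0. By (\ref{eq:U}), the components of $R$ have the orders
\begin{equation}
R_q:\ -\eta_q\,;\qquad R_g:\ \max(1-\eta_g,\,-1-\eta_q)\le1-\eta_q\,,
\label{eq:R}
\end{equation}
with $\eta_i=\eta_i(s_\mu,s)$. For a non-singlet combination, $C_{ns}$ plays the
role of $\Omega$. Its kernel is $R=\phi\,U_{ns}$, again of order $-\eta_q$.

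\topic{Following the data region}
Formula (\ref{eq:inv}) uses one interval $I$ for all $x$. For a general $\D$ we
proceed in strips, starting from $x=1$.

By compactness, there are a width $\ell=Y_c/k_c$ and open intervals $I_k$, for
$-1\le k\le k_c$, such that
\[
[(k-3)\ell,(k+3)\ell]\times I_k\subset\D,\qquad \sup I_k<s_W .
\]
Fix $0<p<1$ smaller than every $\eta_q(s_W,\sup I_k)$, and define
\[
\|f\|_*=\|g\|_{p-1}+\sum_{q,\bar q}\|q\|_p .
\]
For each integer $k$, let $\theta_k(Y)$ be smooth, equal to 1 for $Y\le k\ell$
and to 0 for $Y\ge(k+1)\ell$. Set $\psi_k=\theta_k-\theta_{k-1}$,
$\chi_k=\theta_{k+2}-\theta_{k-3}$ and $f_W=f(s_W)$.

Take (\ref{eq:inv}) on the interval $I_k$, with kernel $R_k$. Multiply by
$\psi_k$, and write $F=\theta_{k-3}F+\chi_kF+(1-\theta_{k+2})F$. The last piece
drops out by (ii). In the first piece, $F(s)=C(s)U(s,s_W)\otimes f_W$, and (ii)
allows us to replace $f_W$ by $\theta_{k-1}f_W$. Hence
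\begin{equation}
\psi_kf_W=\psi_k\int_{I_k}ds\,R_k(s)\otimes\Big[\chi_kF(s)
+\theta_{k-3}\big(C(s)U(s,s_W)\otimes\theta_{k-1}f_W\big)\Big].
\label{eq:strip}
\end{equation}

The first term involves only data in $\D$. By (i), (\ref{eq:R}) and the Schwarz
inequality in $s$, its $*$-norm is at most ${\rm const}\,\|F\|_\D$.

In the second term, $R_k$ acts on a distribution supported in
$0\le Y\le(k-2)\ell$. Because backward evolution has finite order, some Sobolev
norm of this distribution is at most ${\rm const}\,\|\theta_{k-1}f_W\|_*$. Its
support lies at a distance of at least $\ell$ from that of $\psi_k$. By (iii),
only a smooth part of $R_k$ contributes, so the bound carries over to every
Sobolev norm of the second term. Therefore
\[
\|\theta_kf_W\|_*\le{\rm const}\,\big(\|F\|_\D+\|\theta_{k-1}f_W\|_*\big).
\]
Since $\theta_{-2}f_W=0$, induction gives, with $\theta=\theta_{k_c}$,
\begin{equation}
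\|\theta f_W\|_*\le{\rm const}\,\|F\|_\D .
\label{eq:pdf}
\end{equation}
The quarks at $M_W$ are thus controlled by the data for all $x\ge x_c$. The gluon
is controlled in a norm weaker by one derivative.\footnote{At NLO, flavor
thresholds can be included by choosing the $I_k$ to avoid them. The \msbar\
distributions are continuous at $\mu=m_h$, so the orders (\ref{eq:U}) hold for
the full flavor matrix.}

\topic{The hard scattering}
Write $\sigma_W=\sigma[f,f]$, where
\[
\sigma[f,\tilde f]=\sum_{ij}\int dY_1\,dY_2\;\hat\sigma_{ij}(Y_1,Y_2)\,
f_i(Y_1,s_W)\,\tilde f_j(Y_2,s_W)
\]
and $\hat\sigma_{ij}$ includes the acceptance. Kinematics requires
$x_{1,2}\ge Me^{\pm y}/\sqrt S>x_c$. We may therefore multiply both
distributions by $\theta$, after which they have compact support.

In case (B), $\hat\sigma_{ij}$ is a convolution, in both momentum fractions, of
the partonic coefficient functions with a smooth weight. It is therefore smooth,
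and
\begin{equation}
|\sigma[f,\tilde f]|\le{\rm const}\,\|\theta f_W\|_*\,\|\theta\tilde f_W\|_* .
\label{eq:bil}
\end{equation}

In case (A) we use the NLO coefficients given in Eqs.~(4)--(7) of \cite{BNX}.
After integration over the scattering angle against the acceptance,
$\hat\sigma_{ij}$ is a finite sum of terms $\Phi(Y_1,Y_2)\,t(z)$. Here
$z=\tau/x_1x_2$ and $\Phi$ is smooth. The factor $t$ is supported in $z\le1$ and
is one of
\[
\delta(1-z),\qquad \Big[\frac{\ln^j(1-z)}{1-z}\Big]_+,\qquad \ln^j(1-z)
\qquad(j=0,1).
\]
Only the last type occurs when a gluon enters. Thus $t$ has order $-n_i-n_j$,
where $n_g=1$ and $n_q=0$. This compensates for the derivative lost on the gluon.

In detail, cut $\Phi$ off outside the support of the distributions, and write
$\Phi=\int d^2k\,\hat\Phi\,e^{i(k_1Y_1+k_2Y_2)}$. With $N=c+i\nu$, the term
equals
\[
\int d^2k\,\hat\Phi(k_1,k_2)\int\frac{d\nu}{2\pi}\,\tau^{-N}t(N)\,
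(\theta f_i)(N-ik_1)\,(\theta\tilde f_j)(N-ik_2).
\]
We have $|t(N)|\le{\rm const}\,|N|^{p-n_i}|N|^{p-n_j}$, and
$|N|^{p-n_i}\le{\rm const}\,(1+|k|)\,|N-ik|^{p-n_i}$. The Schwarz inequality in
$\nu$ and the rapid decay of $\hat\Phi$ give (\ref{eq:bil}) again.

Finally, $\sigma_W-\tilde\sigma_W=\sigma[f-\tilde f,f]+\sigma[\tilde f,f-\tilde f]$,
and $f-\tilde f$ is itself a solution. Equations (\ref{eq:pdf}) and
(\ref{eq:bil}) then prove Result 1.

\topic{A finite number of bins}
Experiments supply bin averages, and these cannot exclude large oscillations
within a bin. Positivity of the \emph{measured cross sections} is enough to
control them. This is a small part of the positivity requirement of \cite{Tung},
and it involves no assumption on the sign of any PDF.

Let $\D$ be divided into rectangular bins $J$ of diameter at most $d$, with
contents $F_J=\int_Jx^cF\,dY\,ds$. Sums over $J$ include the flavors.

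\result{Result 2}{Let $\D$ reach $x_c$, and suppose that in some fixed flavor
basis $F$ and $\tilde F$ are non-negative on $\D$. Then, in case (B),
\begin{equation}
|\sigma_W-\tilde\sigma_W|\le K\mathcal M\Big(\sum_J|F_J-\tilde F_J|
+d\,\mathcal M\Big),\qquad \mathcal M=\sum_J(F_J+\tilde F_J),
\label{eq:bins}
\end{equation}
with $K$ independent of the inputs and of the binning.}

To derive this, iterate (\ref{eq:strip}). It expresses $\theta f_W$ in terms of
the $\chi_kF$ through finitely many convolutions, multiplications by smooth
cutoffs, and integrations against kernels that are smooth and compactly
supported in $s$. The transpose of each operation preserves smoothness. Applying
the transposes to both arguments of $\hat\sigma$ gives the exact representation
\begin{equation}
\sigma_W=\int_\D\int_\D\mathcal K\;(x^cF)\,(x^cF),
\end{equation}
where $\mathcal K$ is smooth, has compact support in $\D\times\D$, and may be
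taken symmetric.

It follows that $\sigma_W-\tilde\sigma_W=\int_\D\zeta\,x^c(F-\tilde F)$, with
$\zeta=\int_\D\mathcal K\,x^c(F+\tilde F)$. By positivity, $\zeta$ and its
gradient are at most $K\mathcal M$, and $\int_\D x^c|F-\tilde F|\le\mathcal M$.
Replacing $\zeta$ in each bin by its central value gives the first term of
(\ref{eq:bins}). The error of this replacement is bounded by the second.

Only bin contents occur on the right of (\ref{eq:bins}). At any fixed $\chi^2$
tolerance, the Lagrange multiplier range of $\sigma_W$ therefore stays bounded,
however flexible the parametrization is made.

\subsection*{Size of the Uncertainty}

We have not evaluated $K$. However, the step at which an unconstrained gluon
could do the most harm is the extrapolation of the singlet structure function
to $Q=M_W$, and this step admits explicit constants.

\topic{A relation with positive kernels}
Choose equally spaced values $s_j=s_0+j\Delta$, with $s_n=s_W$. Write
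$F_j=F(s_j)$ and $\rho=e^{-\Delta}$. Let $\lambda_\pm(N)$ be the eigenvalues of
$P^{(0)}/b_0$, and put $\Lambda_\pm=e^{\Delta\lambda_\pm}$. By the \emph{expanded}
N$^k$LO solution we mean $F$ expanded through order $a_0^k$ at fixed $s$. Let
$m=2k+2\le n$.

\result{Result 3}{Every expanded N$^k$LO solution obeys
\begin{equation}
F_n=\sum_{i=0}^{m-1}(-1)^i\,G_i\otimes F_{m-1-i},\qquad
G_i=\mathsf S_{(n-m+1,1^i)}\big(\{\rho^j\Lambda_\pm\}_{j=0}^{k}\big),
\label{eq:schur}
\end{equation}
where $\mathsf S$ denotes a Schur polynomial. Each $G_i$ is a non-negative kernel
in $x$ space. If two solutions differ by $|\delta F_j|\le e_j(x)$ for $j<m$ and
$x\ge x_c$, with $e_j$ continuous and positive, then
\begin{equation}
|\delta F_n|\le\sum_{i=0}^{m-1}G_i\otimes e_{m-1-i}\qquad(x\ge x_c).
\label{eq:band}
\end{equation}
At leading order this bound cannot be improved.}

\emph{The identity:} The order-$j$ terms of $\Gamma$ and $C$ are proportional to
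$a_0^je^{-js}$. If $\lambda_+-\lambda_-$ is not an integer, iterating
(\ref{eq:dglap}) shows that the expanded $F$ is a linear combination of the $m$
functions $e^{(\lambda_\pm-j)s}$, $0\le j\le k$. The sequence $F_0,F_1,\dots$ is
then a combination of geometric sequences with ratios $X=\rho^j\Lambda_\pm$.
Each ratio satisfies
\[
X^n=\sum_{i=0}^{m-1}(-1)^iG_i\,X^{m-1-i}.
\]
This is Cramer's rule for the Vandermonde system, combined with the definition of
a Schur polynomial as a ratio of determinants. Hence (\ref{eq:schur}) holds, and
it extends to all $N$ by continuity.

\vspace{1ex}\emph{Positivity:} A Schur polynomial in a union of sets of variables
is a sum of products of Schur polynomials in the separate sets, with non-negative
coefficients \cite{Mac}. It is therefore enough to treat two variables, for which
\[
\mathsf S_{(j+l,\,l)}(\Lambda_+,\Lambda_-)=(\Lambda_+\Lambda_-)^l\,
\frac{\Lambda_+^{j+1}-\Lambda_-^{j+1}}{\Lambda_+-\Lambda_-}
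=(\det V)^l\,\frac{(V^{j+1})_{qg}}{V_{qg}},\qquad V=e^{\Delta P^{(0)}/b_0}.
\]
Evolution with the one-loop splitting functions, which are non-negative for
$z<1$, preserves positivity \cite{LOpos}. Thus the entries of $V$ are
non-negative kernels. So are both factors of
$\det V=e^{\Delta P^{(0)}_{qq}/b_0}\,e^{\Delta P^{(0)}_{gg}/b_0}$.

Every term of the matrix product $(V^{j+1})_{qg}$ contains a factor $V_{qg}$.
The quotient is therefore a polynomial in the entries of $V$ with non-negative
coefficients. This proves $G_i\ge0$, and (\ref{eq:band}) follows.

\vspace{1ex}\emph{Optimality:} At leading order,
$\delta F_1=V_{qq}\,\delta F_0+V_{qg}\,\delta g(s_0)$, with
\[
V_{qg}=\frac{P^{(0)}_{qg}}{b_0}\,\frac{\Lambda_+-\Lambda_-}{\lambda_+-\lambda_-}.
\]
For large $|N|$ we have $\Lambda_-/\Lambda_+\to0$. Hence $1/V_{qg}$ is analytic
and polynomially bounded in some right half-plane. Any smooth pair
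$\delta F_0,\delta F_1$ vanishing near $x=1$ is therefore produced by some gluon.
Letting $\delta F_1\to e_1$ and $\delta F_0\to-e_0$ approaches equality in
(\ref{eq:band}).

At leading order, then, the worst case is the fit that follows the lower edge of
the data at one scale and the upper edge at the other. No further structure in
the gluon can do more damage.

\topic{Numerical values}
Take error bands that grow like the dominant small-$x$ solution,
$e_j=\varepsilon\,\Lambda_+(c)^j\,x^{-c}$. A non-negative kernel satisfies
$G\otimes x^{-c}\le G(c)\,x^{-c}$. By homogeneity, (\ref{eq:band}) becomes
\begin{equation}
|\delta F_n|\le\kappa\,e_n,\qquad
\kappa=\sum_{i=0}^{m-1}\mathsf S_{(n-m+1,1^i)}\big(\{\rho^j,\rho^jr\}_{j=0}^k\big),
\qquad r=\frac{\Lambda_-(c)}{\Lambda_+(c)} .
\end{equation}
Where $F$ itself grows in this way, $\kappa$ bounds the amplification of the
relative error. At leading order,
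\[
\kappa=1+2(r+\cdots+r^{n-1})<\frac{1+r}{1-r}.
\]

As an example, take $n_f=4$ and $c=4/3$, so that $F_2\sim x^{-1/3}$. Then
\[
(P^{(0)}_{qq},P^{(0)}_{qg},P^{(0)}_{gq},P^{(0)}_{gg})
=(-0.759,\ 1.971,\ 6.571,\ 11.267),\qquad r=\rho^{3.364}.
\]
Let $\alpha_s$ run from 0.30, near $Q=2$ GeV, to 0.12, so that $\rho^n=0.4$. The
formula gives the following values.
\begin{center}
\begin{tabular}{lccc}
\hline
order & $n$ & range of $\alpha_s$ spanned by the data & $\kappa$\\
\hline
LO & 2 & 0.30--0.19 & 1.4\\
LO & 4 & 0.30--0.24 & 2.6\\
expanded NLO & 4 & 0.30--0.15 & 6.2\\
expanded NLO & 5 & 0.30--0.17 & 16\\
\hline
\end{tabular}
\end{center}
The NLO entries use no information on the NLO kernels, and we do not claim that
they are optimal.

\topic{Exact solutions}
The leading-order relation also holds for the exact NLO and NNLO solutions, up to
a remainder that the data control. Let $\D$ be a rectangle containing
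$[0,Y_c]\times[s_0,s_1]$, and use the $k=0$ kernels to define
\[
\mathcal E=F_n-G_0\otimes F_1+G_1\otimes F_0=Z\otimes f(s_0).
\]
The row vector $Z$ vanishes when $U$ and $C$ are replaced by their leading-order
values. Now $U-U^{(0)}=\int U\,(\Gamma-\Gamma^{(0)})\,U^{(0)}\,ds$. By
(\ref{eq:largeN}) and (\ref{eq:U}), $Z_q/a_0$ has order 0 and $Z_g/a_0$ has order
$-1$, uniformly as $a_0\to0$.

The estimate (\ref{eq:pdf}) applies with $s_0$ in place of $s_W$. It too is
uniform, since $\phi$ does not depend on $a_0$. Hence
\begin{equation}
\Big(\int_0^{Y_c}dY\,|x^c\mathcal E|^2\Big)^{1/2}\le K'a_0\,\|F\|_\D ,
\end{equation}
where $K'$ is independent of the input and stays bounded as $a_0\to0$ at fixed
$\D$ and $s_j$. Applied to the difference of two fits, this says that higher
orders change the optimal leading-order bound by $O(\alpha_s)$ times the mismatch
on the data, in the mean square.

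\subsection*{Where Stability Ends}

\topic{The gluon distribution}
Let $\D$ reach $x_c$, and let $Q_c$ be its lowest scale, corresponding to $s_c$.
Define a critical scale $Q_*$ by
\begin{equation}
\eta_g(s_*,s_c)=1 .
\end{equation}
At leading order $A_g=2C_A=6$, and this condition reads
\[
\frac{\alpha_s(Q_c)}{\alpha_s(Q_*)}=e^{b_0/6}
=2.00\quad(n_f=4),\qquad 1.89\quad(n_f=5).
\]

\result{Result 4}{Let $x_c<x_0<1$, and suppose that the data at $x_0$ extend down
to $Q_c$. Let $\psi$ be a smooth cutoff, equal to 1 near $x_0$, with small enough
support. If $\mu>Q_*$, then $\|\psi\,\delta g(\mu)\|_0\le K\|\delta F\|_\D$ for
all pairs of solutions. If $Q_0\le\mu<Q_*$, there are pairs of solutions with
$\|\delta F\|_\D\to0$ and $\|\psi\,\delta g(\mu)\|_0\to\infty$.}

For $\mu>Q_*$, choose the strips near $x_0$ narrow, with intervals $I_k$ so close
to $s_c$ that $\eta_g(s_\mu,\sup I_k)>1$. Build their kernels $R_k$ for the scale
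$\mu$. The right side of (\ref{eq:strip}) then gives $\psi_kf(s_\mu)$. By
(\ref{eq:R}), $R_g$ now has negative order, which bounds the first term in
$\|\cdot\|_0$. The second term is bounded as before.

For $\mu<Q_*$, put $\bar s=\min(s_c,s_\mu)$ and $\eta=\eta_g(s_\mu,\bar s)<1$.
Choose $\gamma$ with $\eta<\gamma<1$, and a smooth bump $\beta(Y)$ supported
where $\psi=1$. At $\bar s$, leave the quarks unchanged and take
\[
x^c\,\delta g=\omega^\gamma\,\beta(Y)\,e^{i\omega Y},\qquad\omega\to\infty .
\]
Backward evolution supplies a smooth input at $Q_0$. On $\D$, the kernel
$C_qU_{qg}+C_gU_{gg}$ has order $-1$, so
$\|\delta F\|_\D=O(\omega^{\gamma-1+\epsilon})\to0$.

By (\ref{eq:U}), $|U_{gg}(c+i\omega)|$ is at least a constant times
$\omega^{-\eta}$. By Cauchy's estimate its derivative is
$O(\omega^{-\eta-1+\epsilon})$. The overlap of $x^c\delta g(\mu)$ with
$\beta e^{i\omega Y}$ is therefore
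\[
\omega^\gamma\,U_{gg}(c+i\omega)\Big(\int\beta^2\,dY+o(1)\Big),
\]
which diverges. Real or imaginary parts give real examples. The momentum they
carry falls faster than any power of $\omega$, and can be canceled with a
multiple of a fixed bump. This completes the derivation.

The case $\mu=Q_0$ shows that the input gluon can be given arbitrarily deep
negative dips with an arbitrarily small change in $F$. By Result 1, the change in
$\sigma_W$ is arbitrarily small as well. An unstable input gluon is thus no
evidence of an unstable prediction.\footnote{Result 4 concerns the fixed-order
equations used in fits. It does not suggest that such oscillations occur in the
proton.}

\topic{The cut on $x$}
The range (\ref{eq:yc}) cannot be enlarged. Let $x_{\min}$ be the lowest $x$ in
$\D$. Add to $f_W$ a smooth quark distribution $\xi h$ supported below
$x_{\min}$. By (ii), $F$ is unchanged on $\D$. The sum rules can be restored at
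$x<\tau$, without affecting the zero-width cross section.

That cross section is a quadratic polynomial in $\xi$, so it is unbounded unless
it is constant. At Born level its linear coefficient is the integral of $h$
against the acceptance and the density of the other parton. This is nonzero for
suitable $h$ whenever the acceptance includes rapidities
$|y|>\ln(\sqrt\tau/x_{\min})$ at which that density does not vanish.

At $\sqrt S=14$ TeV, the cuts $x_c=10^{-4}$, $10^{-3}$ and $0.005$ give
$y_c=4.05$, $1.75$ and $0.14$. With the strong cuts of \cite{MRST,Tung}, the
retained DIS data therefore leave the total LHC cross section unbounded. Any
stability found there relies on further assumptions about small $x$. This agrees
with the observation that the two MRST predictions separate away from central
rapidity \cite{HPST}. At the Tevatron $\tau=1.7\times10^{-3}$, so Result 1 covers
the total cross section even for $x_c=10^{-3}$.

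\subsection*{Conclusions}

The stability seen numerically in \cite{Tung,HPST} has a part that holds for
every parametrization, and a part that does not:
\begin{itemize}
\item within $|y|<\ln(\sqrt\tau/x_c)$, the W cross section is controlled by the
retained structure functions at NLO and NNLO, for a gluon of any shape and sign,
provided some interval of $Q$ below $M_W$ survives at each $x\ge x_c$;
\item with finitely many bins, positivity of the measured cross sections keeps
the allowed range finite;
\item the amplification of errors in the singlet is bounded in closed form, and
at leading order the worst case is known exactly;
\item the gluon is stable only above the critical scale $Q_*$, and nothing in the
retained structure functions bounds the cross section beyond the stated rapidity
range.
\end{itemize}

\noindent These results have limits. They assume that every flavor combination is
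constrained on $\D$, up to $x=1$. Present data meet this only in part, notably for
strangeness, and whatever is assumed in place of data enters $\|F-\tilde F\|_\D$.
Heavy quark masses in the coefficient functions, higher twists and resummation
are not treated. The constant $K$ for exact evolution has not been computed, so
we claim no reduction of the uncertainties quoted by current fits. Equations
(\ref{eq:inv}) and (\ref{eq:strip}) are constructive, and their numerical
evaluation would give a parametrization-independent bound to set beside those
uncertainties.

\end{document}
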